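\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\cV}{\mathcal{V}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\sEnd}{\underline{\mathrm{End}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Outdiag}{Outdiag}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PSp}{PSp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
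\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{cora}[thma]{Corollary}
\newtheorem{quesa}[thma]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Cohomology of simple modules in principal blocks]
{Cohomology of simple modules in principal blocks with abelian defect groups of rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is not known whether every simple module in the principal $p$-block of a
finite group has non-zero cohomology in some degree. We prove that it does
whenever the non-abelian composition factors of the group have abelian Sylow
$p$-subgroups of rank at most two. This covers all groups of order not
divisible by $p^3$. In characteristic $2$ we also obtain all groups with
abelian Sylow $2$-subgroups. The main step holds in every rank: a periodic
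simple module in a principal block with non-cyclic abelian defect groups is
projective on restriction to each cyclic subgroup.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and let $k$ be an algebraically closed field of
characteristic $p>0$. A simple $kG$-module with non-zero cohomology belongs to
the principal block $B_0(kG)$. The converse has been studied since the 1980's
and is still open; see for instance \cite[Conjecture~1.1]{LXZ21}.

\begin{quesa}\label{Q}
Is it true that for every simple $B_0(kG)$-module $S$ there is an integer
$n\geq 0$ with $H^n(G,S)\neq 0$?
\end{quesa}

An affirmative answer was given by Linnell \cite{Lin87} for soluble groups and
by Linnell--Stammbach \cite{LS87} for $p$-constrained groups. By work of
Benson--Carlson--Robinson \cite{BCR90} and Benson \cite{Ben95}, the answer is
also affirmative if the centraliser of every element of order $p$ is
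$p$-nilpotent, and so in particular if the Sylow $p$-subgroups are cyclic. In
that situation \emph{every} non-projective $B_0(kG)$-module has non-zero
cohomology. The same papers show that this fails as soon as one such
centraliser is not $p$-nilpotent. From then on an argument has to make use of
the simplicity of $S$. The difficulty is already present when a Sylow
$p$-subgroup is $C_p\times C_p$, as in the symmetric group $\fS_{2p}$ for odd
$p$.

We settle this first open case, and more generally the case of abelian Sylow
subgroups of rank two. The proof rests on a property of periodic simple
modules, for which no bound on the rank is needed.

\begin{thma}\label{thm:periodic}
Let $G$ be a finite group with non-cyclic abelian Sylow $p$-subgroups and let
$S$ be a periodic simple $B_0(kG)$-module. Then the restriction of $S$ to every
cyclic subgroup of $G$ is projective.
\end{thma}

Such modules do exist. Examples are the $2$-dimensional simple modules of
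$\SL_2(4)$ for $p=2$, and the module $D^{(p+1,1^{p-1})}$ of $\fS_{2p}$ for odd
$p$, see \cite{LT11}. For principal blocks with abelian defect groups,
Theorem~\ref{thm:periodic} strengthens Erdmann's theorem \cite{Erd77} that a
simple module with a cyclic vertex lies in a block with cyclic defect groups: we
only assume that the \emph{variety} of the module comes from a cyclic subgroup.
Together with a reduction to simple groups, it gives our main result.

\begin{thma}\label{thm:main}
Let $G$ be a finite group. Suppose that for each component $L$ of
$G/O_{p'}(G)$ the simple group $L/Z(L)$ has abelian Sylow $p$-subgroups of rank
at most two, or is isomorphic to $\PSL_2(p^n)$ for some $n$. Then
$H^*(G,S)\neq 0$ for every simple $B_0(kG)$-module $S$.
\end{thma}

The Sylow $p$-subgroups of $G$ itself are arbitrary here. The theorem of
Linnell--Stammbach is the case in which $G/O_{p'}(G)$ has no components. No
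decomposition numbers are used, so the result applies for example to the Monster
for $p=11$, and to $E_8(q)$ when $q$ has order $5$, $8$, $10$ or $12$
modulo~$p$.

\begin{cora}\label{cor:main}
Question~\ref{Q} has an affirmative answer for $G$ in each of the following
cases:
\begin{enumerate}
\item[\rm(i)] no non-abelian composition factor of $G$ has order divisible by $p^3$;
\item[\rm(ii)] $p=2$ and all composition factors of $G$ have abelian Sylow $2$-subgroups;
\item[\rm(iii)] $p=3$, all composition factors of $G$ have abelian Sylow
$3$-subgroups, and none of them is the O'Nan group.
\end{enumerate}
\end{cora}

We do not answer Question~\ref{Q} for all finite groups. In particular, our
results leave it open for general simple groups with abelian Sylow
$p$-subgroups of rank at least three. The classification of finite simple groups
is used in the proofs, but it is not needed when $p^3$ does not divide $|G|$
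(Remark~\ref{rem:free}).

Section~2 collects the known results that we need. Theorem~\ref{thm:periodic}
is proved in Section~3. Normal $p$-subgroups are dealt with in Section~4, and
Section~5 contains the reduction to simple groups. These are examined in
Section~6, where we prove Theorem~\ref{thm:main}. The primes $2$ and $3$ and
Corollary~\ref{cor:main} are the subject of Section~7.

\section{Notation and preliminary results}

Modules are finitely generated left modules. We write $\sEnd_{kG}(M)$ for the
quotient of $\End_{kG}(M)$ by the maps which factor through a projective module,
and we call such maps \emph{stably zero}. Tate cohomology is denoted by $\hH^*$,
so that $\sEnd_{kG}(M)=\hH^0(G,\End_k(M))$. The relative trace and the
corestriction from a subgroup $H$ are both denoted by $\Tr_H^G$.

Let $H^\bullet(G,k)$ be $H^*(G,k)$ if $p=2$, and its even part if $p$ is odd.
Let $\cV_G$ be the maximal ideal spectrum of this ring, and let
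$\cV_G(M)\subseteq\cV_G$ be the variety of a module $M$. Restriction to $H\leq G$
induces a map $\iota_H^G:\cV_H\to\cV_G$. For an elementary abelian $p$-group $E$
we identify $\cV_E$ with $k\otimes_{\FF_p}E$, and we put
\[
\cV_E^+:=\cV_E\setminus\bigcup_{F<E}\cV_F .
\]
For a subgroup $Z\leq G$ of order $p$ we put $\ell_G(Z):=\iota_Z^G(\cV_Z)$.
The following results are due to Quillen, Alperin--Evens, Avrunin--Scott and
Carlson, and can be found in \cite[Chapter~5]{Ben91}.

\begin{thm}\label{thm:var}
Let $M$ and $M'$ be $kG$-modules and let $H\leq G$.
\begin{enumerate}
\item[\rm(a)] The variety $\cV_G$ is the disjoint union of the sets
$\iota_E^G(\cV_E^+)$, where $E$ runs over the elementary abelian $p$-subgroups
of $G$ up to conjugacy. Two points of $\cV_E^+$ have the same image if and only
if they are conjugate under $N_G(E)$.
\item[\rm(b)] We have $\cV_H(M{\downarrow}_H)=(\iota_H^G)^{-1}(\cV_G(M))$, and
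$\cV_G(Y{\uparrow}^G)=\iota_H^G(\cV_H(Y))$ for every $kH$-module $Y$.
\item[\rm(c)] We have $\cV_G(M\otimes M')=\cV_G(M)\cap\cV_G(M')$ and
$\cV_G(M^*)=\cV_G(M)$. A non-zero module is projective if and only if its variety
is $\{0\}$. Hence, if $\cV_G(M)\cap\cV_G(M')=\{0\}$, then every homomorphism
$M\to M'$ is stably zero.
\item[\rm(d)] If $\cV_G(M)=W_1\cup W_2$ with $W_1,W_2$ closed and homogeneous
and $W_1\cap W_2=\{0\}$, then $M=M_1\oplus M_2$ with $\cV_G(M_i)\subseteq W_i$.
\item[\rm(e)] A non-projective indecomposable module is periodic if and only if
its variety has dimension one. The variety is then irreducible.
\item[\rm(f)] If a homogeneous element $\zeta\in H^\bullet(G,k)$ of positive
degree has no zero on $\cV_G(M)\setminus\{0\}$, then $\zeta\cdot\id_M$ is
invertible in $\hH^*(G,\End_k(M))$.
\end{enumerate}
\end{thm}

We abbreviate $\cV_H(M{\downarrow}_H)$ to $\cV_H(M)$. Part (a) has two
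consequences that we use repeatedly. If $Z,Z'\leq G$ are non-conjugate subgroups
of order $p$, then $\ell_G(Z)\cap\ell_G(Z')=\{0\}$. Also, the preimage of
$\ell_G(Z)$ in $\cV_H$ is the union of $\{0\}$ and the sets $\ell_H({}^gZ)$ with
$g\in G$ and ${}^gZ\leq H$.

\begin{thm}[Benson \cite{Ben95}]\label{thm:nucleus}
Let $M$ be a $B_0(kG)$-module with $H^*(G,M)=0$. Then every non-zero point of
$\cV_G(M)$ lies in $\iota_F^G(\cV_F)$ for some elementary abelian $p$-subgroup
$F$ such that $C_G(F)$ is not $p$-nilpotent.
\end{thm}

\begin{cor}\label{cor:criterion}
Let $M$ be a $B_0(kG)$-module and let $E\neq1$ be an elementary abelian
$p$-subgroup of $G$. If $C_G(E)$ is $p$-nilpotent and
$\cV_E(M)\cap\cV_E^+\neq\emptyset$, then $H^*(G,M)\neq0$.
\end{cor}

\begin{proof}
Let $\alpha\in\cV_E(M)\cap\cV_E^+$. Then $\iota_E^G(\alpha)$ is a non-zero point
of $\cV_G(M)$. If it lies in $\iota_F^G(\cV_F)$, then a conjugate of $E$ is
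contained in $F$ by Theorem~\ref{thm:var}(a), and so $C_G(F)$ is $p$-nilpotent.
Now apply Theorem~\ref{thm:nucleus}.
\end{proof}

We also need three standard facts on principal blocks, see
\cite[Chapter~5]{NT89}. The group $O_{p'}(G)$ acts trivially on $B_0(kG)$, and
$B_0(kG)\cong B_0(k[G/O_{p'}(G)])$. The restriction of a $B_0(kG)$-module to a
normal subgroup $N$ is a $B_0(kN)$-module. If $U$ is a central $p$-subgroup of
$G$, then the simple $B_0(kG)$-modules are the inflations of the simple
$B_0(k[G/U])$-modules.

The last result of this section depends on the classification of finite simple
groups for odd $p$.

\begin{thm}[{Walter \cite{Wal69} for $p=2$; Fong--Harris \cite[5A--5C]{FH93} for odd $p$}]
\label{thm:structure}
If $G$ has abelian Sylow $p$-subgroups and $O_{p'}(G)=1$, then $O^{p'}(G)$ is the
direct product of an abelian $p$-group and of non-abelian simple groups.
\end{thm}

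\section{Periodic simple modules}

Suppose that the variety of a simple module is $\ell_G(Z)$. We first pass to
$N_G(Z)$, where we find a module whose stable endomorphism ring is $k$. We then
show that this module has a cyclic vertex.

\subsection{Passing to the normaliser}

The next lemma is closely related to Benson's equivalence between categories of
modules supported on a line \cite{Ben95}. We give a direct proof.

\begin{lem}\label{lem:local}
Let $Z\leq G$ be of order $p$, put $N:=N_G(Z)$, and let $S$ be a simple
$B_0(kG)$-module with $\cV_G(S)=\ell_G(Z)$. Then there is an indecomposable
$B_0(kN)$-module $M$ such that
\[
\cV_N(M)=\ell_N(Z),\qquad \sEnd_{kN}(M)=k,\qquad S\mid M{\uparrow}^G .
\]
\end{lem}

\begin{proof}
The variety $\cV_N(S)$ is the union of the sets $\ell_N({}^gZ)$ with
${}^gZ\leq N$. Since $Z$ is normal in $N$, those with ${}^gZ\neq Z$ meet
$\ell_N(Z)$ in $\{0\}$. By Theorem~\ref{thm:var}(d) we may write
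$S{\downarrow}_N=M\oplus M'$, where $\cV_N(M)=\ell_N(Z)$ and $M$ has no non-zero
projective summand. Let $i:M\to S$ be the inclusion and let $r:S\to M$ be the
projection.

Let $f\in\End_{kN}(M)$. By Schur's lemma $\Tr_N^G(ifr)=\lambda(f)\id_S$ for some
$\lambda(f)\in k$. The Mackey formula gives
\[
\lambda(f)\id_M=f+\sum_{g} r\circ\Tr_{N\cap{}^gN}^{N}\big({}^g(ifr)\big)\circ i,
\]
where $g$ runs over representatives of the double cosets $NgN\neq N$. The term
indexed by $g$ factors through
$Y_g:=({}^gM){\downarrow}_{N\cap{}^gN}{\uparrow}^N$. Now
$\cV_{{}^gN}({}^gM)=\ell_{{}^gN}({}^gZ)$ and ${}^gZ$ is normal in ${}^gN$.
Hence $\cV_N(Y_g)$ is $\ell_N({}^gZ)$ if ${}^gZ\leq N$, and is $\{0\}$ otherwise.
In both cases it meets $\cV_N(M)$ in $\{0\}$, so the term is stably zero.

Thus $f=\lambda(f)\id_M$ in $\sEnd_{kN}(M)$. As $M$ is non-zero and has no
non-zero projective summand, it follows that $\sEnd_{kN}(M)=k$ and that $M$ is
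indecomposable. Taking $f=\id_M$ gives $\id_S=\Tr_N^G(ir)$. This map factors
through $M{\uparrow}^G$, so $S\mid M{\uparrow}^G$.

Finally, $M{\downarrow}_Z$ is not projective and $Z\trianglelefteq N$, so the
vertices of $M$ contain $Z$. By Nagao's theorem the block of $M$ induces to
$B_0(kG)$. By Brauer's third main theorem it is $B_0(kN)$.
\end{proof}

\subsection{Groups with a normal subgroup of order $p$}

In this subsection $H$ is a finite group with an abelian Sylow $p$-subgroup $P$
and with $O_{p'}(H)=1$, and $Z$ is a normal subgroup of $H$ of order $p$. We put
$C:=C_H(Z)$ and $e:=|H:C|$. Then $P\leq C$, and $H/C$ is cyclic of order $e$
dividing $p-1$.

\begin{lem}\label{lem:Q}
There is a cyclic subgroup $Q$ with $Z\leq Q\leq P$ which is normal in $H$ and
central in $C$, and there is a homomorphism $\pi:C\to Q$ which is the identity
on $Q$.
\end{lem}

\begin{proof}
We first find a cyclic direct factor $Q$ of $P$ which contains $Z$, is normal in
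$H$ and is central in $C$. If $P$ is elementary abelian, take $Q=Z$.

In general let $P_0:=C_P(N_C(P))$. Then $Z\leq P_0$, and
$P=P_0\times[P,N_C(P)]$ by coprime action. Since $O_{p'}(C)=1$,
Theorem~\ref{thm:structure} gives $O^{p'}(C)=R\times X_1\times\dots\times X_m$
with $R$ an abelian $p$-group and each $X_j$ non-abelian simple. Put
$P_j:=P\cap X_j$. As $X_j$ is perfect and $P_j$ is abelian, the transfer shows
that $C_{P_j}(N_{X_j}(P_j))=1$. Since $N_{X_j}(P_j)\leq N_C(P)$, we obtain
$P_0\leq R$. The Frattini argument gives $C=O^{p'}(C)N_C(P)$, so $P_0$ is central
in $C$. It is therefore the Sylow $p$-subgroup of $Z(C)$, and it is normal
in~$H$.

A generator of $H/C$ acts on $P_0$ as an automorphism $\sigma$ with $\sigma^e=1$.
The $e$-th roots of unity lie in $\mathbb{Z}_p$ and are distinct modulo $p$. So
$P_0$ is the direct product of the eigenspaces of $\sigma$, and $Z$ lies in one of
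them, say $A$. An element of order $p$ of a finite abelian $p$-group lies in a
cyclic direct factor. Let $Q$ be such a factor of $A$ containing $Z$. Since
$\sigma$ acts on $A$ as a power map, $Q$ is normal in $H$.

The transfer $C\to P$ sends each $v\in Q$ to $v^{|C:P|}$, because $v$ is central.
Composing it with a projection $P\to Q$ and a suitable automorphism of $Q$
gives~$\pi$.
\end{proof}

The following proposition is the key step. The use of the matrix trace to detect
summands of dimension prime to $p$ goes back to Benson--Carlson \cite{BC86}. For
$p$-groups, the modules with stable endomorphism ring $k$ were determined by
Carlson \cite{Car98}.

\begin{prop}\label{prop:key}
Let $M$ be an indecomposable $kH$-module with $\cV_H(M)=\ell_H(Z)$ and
$\sEnd_{kH}(M)=k$. Then $M$ has a cyclic vertex.
\end{prop}

\begin{proof}
Let $Q=\langle u\rangle$ and $\pi$ be as in Lemma~\ref{lem:Q}. We show that $M$
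is relatively $Q$-projective.

\smallskip
\noindent\textsc{Claim 1.} The module $M{\downarrow}_Q$ has a direct summand of
dimension prime to~$p$.

\smallskip
\noindent\textit{Proof of Claim 1.}
Put $t:=u-1\in kQ$ and $\tau:=\prod_{h\in H/C}({}^hu-1)$. Then $\tau$ is a
nilpotent central element of $kH$, and it is the product of $t^e$ and a unit of
$kQ$. It acts on $M$ as a nilpotent element of $\sEnd_{kH}(M)=k$, so its action
is stably zero. Hence the action of $t^e$ on every direct summand of
$M{\downarrow}_Q$ is stably zero.

Since $\cV_H(M)=\ell_H(Z)$ and $Z\leq Q$, the module $M{\downarrow}_Q$ is not
projective. So it has a summand $J=kQ/(t^d)$ with $0<d<|Q|$. The ring
$\sEnd_{kQ}(J)$ is $k[t]/(t^{\min\{d,|Q|-d\}})$. Therefore
\[
0<\min\{d,|Q|-d\}\leq e\leq p-1,
\]
and $p$ does not divide $d$.

\smallskip
\noindent\textsc{Claim 2.} There are $\theta\in\hH^{-1}(H,\End_k(M))$ and
$0\neq\omega\in\hH^{-1}(Q,k)$ with $\res^H_Q(\theta)=\omega\cdot\id_M$.

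\smallskip
\noindent\textit{Proof of Claim 2.}
Let $y\in H^1(Q,k)$ and $x\in H^2(Q,k)$ be non-zero. Then $x$ is invertible in
$\hH^*(Q,k)$ and $\res^Q_Z(x)\neq0$. An automorphism $u\mapsto u^a$ of $Q$
multiplies both $x$ and $y$ by $a$. As $|H:C|=e$, the classes $x^e$ and
$yx^{e-1}$ are fixed by $H$. Put
\[
\zeta:=\Tr_C^H\big(\pi^*(x^e)\big)\in H^{2e}(H,k),\qquad
\eta:=\Tr_C^H\big(\pi^*(yx^{e-1})\big)\in H^{2e-1}(H,k).
\]
By the Mackey formula $\res^H_Q(\zeta)=e\,x^e$ and $\res^H_Q(\eta)=e\,yx^{e-1}$,
and $e\neq0$ in $k$. In particular $\zeta$ has no zero on
$\ell_H(Z)\setminus\{0\}$. By Theorem~\ref{thm:var}(f) we can define
\[
\theta:=(\zeta\cdot\id_M)^{-1}(\eta\cdot\id_M).
\]
Restriction is a ring homomorphism, so $\res^H_Q(\theta)=\omega\cdot\id_M$ with
$\omega:=yx^{-1}\neq0$.

\smallskip
We can now finish the proof. By Claim~1 there is an idempotent
$f\in\End_{kQ}(M)$ whose matrix trace $\tr(f)\in k$ is non-zero. The
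$kH$-homomorphism $\tr:\End_k(M)\to k$ induces maps $\tr_*$ in Tate cohomology,
which commute with corestriction. By Frobenius reciprocity and Claim~2,
\[
\tr_*\big(\theta\cdot\Tr_Q^H(f)\big)
=\Tr_Q^H\big(\tr_*(\omega\cdot f)\big)
=\tr(f)\,\Tr_Q^H(\omega).
\]
The groups $\hH^{-1}(Q,k)$ and $\hH^{-1}(H,k)$ are both canonically equal to $k$,
and corestriction between them is the identity. So the right-hand side is
non-zero, and $\Tr_Q^H(f)$ is non-zero in $\sEnd_{kH}(M)=k$. Thus $\Tr_Q^H(f)$ is
not nilpotent, and it is an automorphism of the indecomposable module $M$. By
Higman's criterion, $M$ is relatively $Q$-projective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
Suppose that $S$ is not projective on restriction to some cyclic subgroup. Then
$S{\downarrow}_Z$ is not projective for some subgroup $Z$ of order $p$. So
$\ell_G(Z)\subseteq\cV_G(S)$, and equality holds by Theorem~\ref{thm:var}(e). Let
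$N$ and $M$ be as in Lemma~\ref{lem:local}.

As $M$ lies in the principal block, it is inflated from $H:=N/O_{p'}(N)$.
Inflation along a normal $p'$-subgroup preserves varieties, stable endomorphism
rings and vertices. By Proposition~\ref{prop:key}, $M$ has a cyclic vertex. Since
$S\mid M{\uparrow}^G$, so does $S$. However, by Kn\"orr's theorem
\cite[3.7]{Kno79}, the vertices of a simple module in a block with abelian defect
groups are the defect groups. These are not cyclic, a contradiction.
\end{proof}

\begin{cor}\label{cor:ranktwo}
Let $G$ have non-cyclic abelian Sylow $p$-subgroups and let $S$ be a simple
$B_0(kG)$-module. Then $\cV_E(S)\cap\cV_E^+\neq\emptyset$ for some elementary
abelian $p$-subgroup $E$ of rank at least two.
\end{cor}

\begin{proof}
The module $S$ is not projective, because its block has positive defect. If the
assertion fails, then $\cV_G(S)$ is a non-empty union of sets $\ell_G(Z)$, by
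Theorem~\ref{thm:var}(a),(b). Then $S$ is periodic and some $S{\downarrow}_Z$ is
not projective. This contradicts Theorem~\ref{thm:periodic}.
\end{proof}

\begin{rem}\label{rem:free}
(a) Let $G$ have a Sylow $p$-subgroup $P\cong C_p\times C_p$. Then $C_G(P)$ is
$p$-nilpotent, so Corollaries~\ref{cor:ranktwo} and~\ref{cor:criterion} answer
Question~\ref{Q} for $G$. Theorem~\ref{thm:structure} is not used in this case,
since one takes $Q=Z$ in Lemma~\ref{lem:Q}. For cyclic $P$ it suffices to apply
Corollary~\ref{cor:criterion} to $\Omega_1(P)$. Hence the case $p^3\nmid|G|$ does
not depend on the classification.

(b) Theorem~\ref{thm:periodic} fails without the word ``abelian'', as is shown by
the trivial module of $\SL_2(5)$ for $p=2$.
\end{rem}

\section{Groups having a normal $p$-subgroup}

\begin{lem}\label{lem:transfer}
Let $C\trianglelefteq G$ and let $M$ be a $kG$-module. Suppose that
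$\fm\in\cV_C$ is fixed by no element of $G\setminus C$, and that
$\fm H^*(C,M)\neq H^*(C,M)$. Then $H^*(G,M)\neq0$.
\end{lem}

\begin{proof}
Choose $\xi\in H^*(C,M)\setminus\fm H^*(C,M)$. By the Chinese remainder theorem
there is $\rho\in H^\bullet(C,k)$ with $\rho\equiv1$ modulo $\fm$ and
${}^g\rho\in\fm$ for all $g\in G\setminus C$. Then
\[
\res^G_C\Tr_C^G(\rho\xi)=\sum_{g\in G/C}{}^g\rho\;{}^g\xi\equiv\xi
\pmod{\fm H^*(C,M)} .
\]
Hence $\Tr_C^G(\rho\xi)\neq0$.
\end{proof}

The next proof uses the coaction of a central subgroup, as in Broto--Henn's
approach \cite{BH93} to Duflot's theorem on depth.

\begin{lem}\label{lem:central}
Let $U$ be a central elementary abelian $p$-subgroup of a finite group $C$, and
let $M$ be a $k[C/U]$-module with $H^*(C/U,M)\neq0$. Then
$\fm H^*(C,M)\neq H^*(C,M)$ for all $\fm\in\iota_U^C(\cV_U)$.
\end{lem}

\begin{proof}
Let $n$ be minimal with $H^n(C/U,M)\neq0$. In the Lyndon--Hochschild--Serre
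spectral sequence we have $E_2^{ij}=H^i(C/U,M)\otimes H^j(U,k)$, which is zero
for $i<n$. Therefore $H^i(C,M)=0$ for $i<n$, and $H^n(C,M)\neq0$.

Multiplication $\mu:U\times C\to C$ is a group homomorphism, and $U$ acts
trivially on $M$. So we have a map
$\mu^*:H^*(C,M)\to H^*(U,k)\otimes H^*(C,M)$. Let $\psi$ be its component in
$H^*(U,k)\otimes H^n(C,M)$. By the minimality of $n$, we have
$\psi(\xi)=1\otimes\xi$ for $\xi\in H^n(C,M)$, and
\[
\psi(\rho\xi)=(\res^C_U(\rho)\otimes1)\,\psi(\xi)
\qquad\text{for all }\rho\in H^\bullet(C,k),\ \xi\in H^*(C,M).
\]
Let $\fm=\iota_U^C(\alpha)$. Compose $\psi$ with the ring homomorphism
$H^*(U,k)\to k$ which kills nilpotent elements and evaluates at $\alpha$. The
result is a surjection $H^*(C,M)\to H^n(C,M)$ which vanishes on $\fm H^*(C,M)$.
\end{proof}

\begin{prop}\label{prop:normal}
Let $U$ be a normal elementary abelian $p$-subgroup of $G$, put $C:=C_G(U)$, and
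let $M$ be a $k[G/U]$-module. If $H^*(C/U,M)\neq0$, then $H^*(G,M)\neq0$.
\end{prop}

\begin{proof}
The group $G/C$ acts faithfully and linearly on $\cV_U$. Since $k$ is infinite,
some $\alpha\in\cV_U$ has trivial stabiliser in $G/C$. The map $\iota_U^C$ is
$G$-equivariant. It is injective by Theorem~\ref{thm:var}(a), because $U$ is
central in $C$. So $\fm:=\iota_U^C(\alpha)$ is fixed by no element of
$G\setminus C$, and Lemmas~\ref{lem:central} and~\ref{lem:transfer} apply.
\end{proof}

\section{Reduction to simple groups}

\begin{defn}\label{def:adm}
A non-abelian simple group $X$ of order divisible by $p$ is \emph{admissible} if,
for every simple $B_0(kX)$-module $T$, there is an elementary abelian
$p$-subgroup $E\neq1$ of $X$ such that $C_{\Aut(X)}(E)$ is $p$-nilpotent and
$\cV_E(T)\cap\cV_E^+\neq\emptyset$.
\end{defn}

\begin{thm}\label{thm:reduction}
Suppose that $L/Z(L)$ is admissible for each component $L$ of $G/O_{p'}(G)$. Then
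$H^*(G,S)\neq0$ for every simple $B_0(kG)$-module $S$.
\end{thm}

\begin{proof}
We argue by induction on $|G|$. Factoring out $O_{p'}(G)$ changes neither the
principal block nor the cohomology. So we may assume that $O_{p'}(G)=1$ and
$G\neq1$.

Suppose first that $O_p(G)\neq1$. Let $U$ be a minimal normal subgroup of $G$
contained in $O_p(G)$, and put $C:=C_G(U)$. Then $U$ acts trivially on $S$. As
$O_{p'}(C)=1$ and $U$ is a central $p$-subgroup of $C$, we have $O_{p'}(C/U)=1$.
If $K/U$ is a component of $C/U$, then $[K,K]$ is a component of $C$, and hence of
$G$, with the same simple quotient. So $C/U$ satisfies the hypothesis of the
theorem. By Clifford's theorem $S{\downarrow}_C$ is a direct sum of simple
$B_0(kC)$-modules, and these lie in $B_0(k[C/U])$. By induction
$H^*(C/U,S)\neq0$, and Proposition~\ref{prop:normal} gives $H^*(G,S)\neq0$.

Suppose now that $O_p(G)=1$. The generalised Fitting subgroup of $G$ is then a
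direct product $N=X_1\times\dots\times X_m$ of admissible simple groups, and
$C_G(N)=1$. Let $T=T_1\otimes\dots\otimes T_m$ be a simple summand of
$S{\downarrow}_N$, where $T_j$ is a simple $B_0(kX_j)$-module. Choose
$E_j\leq X_j$ for $T_j$ as in Definition~\ref{def:adm}, and choose
$\alpha_j\in\cV_{E_j}(T_j)\cap\cV_{E_j}^+$. Put $E:=E_1\times\dots\times E_m$.
Then $\cV_E(T)=\prod_j\cV_{E_j}(T_j)$ by the K\"unneth formula. So for all
$\lambda_1,\dots,\lambda_m\in k$ the point
$\alpha:=(\lambda_1\alpha_1,\dots,\lambda_m\alpha_m)$ lies in $\cV_E(S)$.

Let $\varphi=(\varphi_1,\dots,\varphi_m)$ be a non-zero $\FF_p$-linear form on
$E$. We have $\varphi_j(\alpha_j)\neq0$ whenever $\varphi_j\neq0$. Hence
$\varphi(\alpha)=\sum_j\lambda_j\varphi_j(\alpha_j)$ is a non-zero linear form in
the $\lambda_j$. There are only finitely many $\varphi$, so we can choose the
$\lambda_j$ such that $\alpha\in\cV_E^+$.

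As $E_j\neq1$, the group $C_G(E)$ normalises each $X_j$. Since $C_G(N)=1$, it
embeds in $\prod_jC_{\Aut(X_j)}(E_j)$, and so it is $p$-nilpotent.
Corollary~\ref{cor:criterion} now shows that $H^*(G,S)\neq0$.
\end{proof}

\section{Simple groups with abelian Sylow $p$-subgroups}

In this section $X$ is a non-abelian simple group with a non-trivial abelian
Sylow $p$-subgroup $P$.

\begin{lem}\label{lem:nilpotent}
Let $E\leq\Omega_1(P)$ and put $D:=C_{\Aut(X)}(E)$. Suppose that
\begin{enumerate}
\item[\rm(i)] every automorphism of $P$ of order prime to $p$ which is trivial on
$E$ is trivial; and
\item[\rm(ii)] the image of $D$ in $\Out(X)$ is $p$-nilpotent.
\end{enumerate}
Then $D$ is $p$-nilpotent. Condition {\rm(i)} holds if $E=\Omega_1(P)$. It also
holds if $p=2$ and $|P:E|=2$.
\end{lem}

\begin{proof}
Let $D_0$ be the preimage in $D$ of the normal $p$-complement of the image of
$D$. Then $D/D_0$ is a $p$-group and $P$ is a Sylow $p$-subgroup of $D_0$. By (i)
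we have $N_{D_0}(P)=C_{D_0}(P)$. So $D_0$ is $p$-nilpotent by Burnside's transfer
theorem, and hence so is $D$. The last two assertions are standard facts on
coprime action.
\end{proof}

For $p=2$ we use the theorem of Walter \cite{Wal69}, completed by Bombieri
\cite{Bom80}: the group $X$ is one of
\begin{equation}\label{eq:walter}
\PSL_2(2^n),\qquad \PSL_2(q)\ \text{with}\ q\equiv\pm3\!\!\pmod 8,\qquad
J_1,\qquad {}^2G_2(q).
\end{equation}
Here $P$ is elementary abelian of order $2^n$, $4$, $8$ and $8$ respectively, and
$\Out(X)$ is abelian in all four cases.

\begin{lem}\label{lem:out}
If $P$ has rank at most two, then $C_{\Aut(X)}(\Omega_1(P))$ is $p$-nilpotent.
\end{lem}

\begin{proof}
We verify condition (ii) of Lemma~\ref{lem:nilpotent} for $E=\Omega_1(P)$. By
\eqref{eq:walter} we may assume that $p$ is odd. If $X$ is alternating, sporadic
or the Tits group, then $\Out(X)$ is a $2$-group.

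Let $X$ be of Lie type. By \cite[Theorem~2.5.12]{GLS3} the group
$\Out(X)/\Outdiag(X)$ is abelian, except that for $X=D_4(q)$ it is the direct
product of a cyclic group and $\fS_3$. Moreover, $p$ divides $|\Outdiag(X)|$ only
if $X=\PSL_n^\varepsilon(q)$ with $p\mid(n,q-\varepsilon)$, or if
$X=E_6^\varepsilon(q)$ and $p=3$. So $\Out(X)$ is $p$-nilpotent unless we are in
one of these two cases, or $X=D_4(q)$ and $p=3$.

The groups $D_4(q)$ and $E_6^\varepsilon(q)$ contain a central product of four
copies of $\SL_2(q)$, so their $3$-rank exceeds two. If $p\mid(n,q-\varepsilon)$,
then the diagonal matrices show that $\PSL_n^\varepsilon(q)$ has $p$-rank at
least $n-2$. This leaves only $p=3$ and $X=\PSL_3^\varepsilon(q)$ with
$3\mid q-\varepsilon$.

Let $w$ be a permutation matrix of order $3$. If $q-\varepsilon$ were divisible
by $9$, then $w$ and $\diag(\lambda,\lambda^{-1},1)$, with $\lambda$ of order $9$,
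would generate a non-abelian $3$-subgroup of $X$. So $9\nmid q-\varepsilon$, and
$P=E$ has order $9$. The Sylow $3$-subgroups of $\PGL_3^\varepsilon(q)$ then have
order $27$. They are non-abelian, since $w$ does not commute modulo scalars with
$\diag(\lambda,1,1)$ for $\lambda$ of order $3$. As
$|\PGL_3^\varepsilon(q):X|=3$, no element of $\PGL_3^\varepsilon(q)\setminus X$
centralises $P$. Thus the image of $C_{\Aut(X)}(E)$ in $\Out(X)$ meets
$\Outdiag(X)$ trivially, and so it is abelian.
\end{proof}

\begin{prop}\label{prop:adm}
The group $X$ is admissible in each of the following cases:
\begin{enumerate}
\item[\rm(a)] $P$ has rank at most two;
\item[\rm(b)] $X=\PSL_2(p^n)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $T$ be a simple $B_0(kX)$-module. Then $T$ is not projective.

(a) Put $E:=\Omega_1(P)$. Every elementary abelian $p$-subgroup of $X$ is
conjugate to a subgroup of $E$. If $E$ has rank one, then $\cV_E(T)=\cV_E$. If $E$
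has rank two, then $\cV_E(T)$ meets $\cV_E^+$ by Corollary~\ref{cor:ranktwo}. Now
apply Lemma~\ref{lem:out}.

(b) Here $P$ is elementary abelian and $\Out(X)$ is abelian. So $C_{\Aut(X)}(P)$
is $p$-nilpotent by Lemma~\ref{lem:nilpotent}, and it remains to show that
$\cV_P(T)$ meets $\cV_P^+$. The varieties of these modules are known from
\cite{Car83}; we recall the argument.

By Steinberg's tensor product theorem
$T=\bigotimes_{j=0}^{n-1}L(a_j)^{(j)}$, where $0\leq a_j\leq p-1$, the module
$L(a)$ is the $a$-th symmetric power of the natural module, and not all $a_j$
equal $p-1$. If $a_j<p-1$, then the $j$-th factor has dimension prime to $p$ and
its variety is $\cV_P$. If $a_j=p-1$, then the element of $P$ corresponding to
$\lambda\in\FF_{p^n}$ acts on the $j$-th factor as $\exp(\lambda^{p^j}\nu)$, where
$\nu$ is a single nilpotent Jordan block of size $p$. The rank variety of this
factor is therefore a hyperplane, and hence so is its variety. Thus $\cV_P(T)$ is
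an intersection of at most $n-1$ hyperplanes, and so it is a non-zero linear
subspace of $\cV_P$.

The smallest subgroup $F\leq P$ with $\cV_P(T)\subseteq\cV_F$ is invariant under
$N_X(P)$. This group acts on $P\cong\FF_{p^n}$ through multiplication by the
non-zero squares, and the squares span $\FF_{p^n}$ additively. So $F=P$. As
$\cV_P(T)$ is irreducible, it is not covered by the finitely many subspaces
$\cV_{F'}$ with $F'<P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every component $L$ of $G/O_{p'}(G)$ has $|L/Z(L)|$ divisible by $p$. So $L/Z(L)$
is admissible by Proposition~\ref{prop:adm}, and Theorem~\ref{thm:reduction}
applies.
\end{proof}

\section{Principal $2$-blocks and $3$-blocks}

\begin{prop}\label{prop:two}
For $p=2$, every non-abelian simple group $X$ with abelian Sylow $2$-subgroups is
admissible.
\end{prop}

\begin{proof}
By \eqref{eq:walter} and Proposition~\ref{prop:adm}, we may assume that $X$ is
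$J_1$ or ${}^2G_2(q)$. A Sylow $2$-subgroup $P$ is then elementary abelian of
order $8$. Let $T$ be a simple $B_0(kX)$-module. By Corollary~\ref{cor:ranktwo}
there is $E\leq P$ with $|P:E|\leq2$ and $\cV_E(T)\cap\cV_E^+\neq\emptyset$. As
$\Out(X)$ is abelian, $C_{\Aut(X)}(E)$ is $2$-nilpotent by
Lemma~\ref{lem:nilpotent}.
\end{proof}

\begin{prop}\label{prop:three}
For $p=3$, every non-abelian simple group $X\not\cong O'N$ with non-trivial
abelian Sylow $3$-subgroups is admissible.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:adm} we may assume that the Sylow $3$-subgroups are not
cyclic and that $X\not\cong\PSL_2(3^n)$. By the list in
\cite[Proposition~4.3]{KY10}, which is due to Fong, $X$ is then one of the
following groups:
\begin{enumerate}
\item[\rm(i)] $\fA_7$, $\fA_8$, $M_{11}$, $M_{22}$, $M_{23}$ or $HS$;
\item[\rm(ii)] $\PSL_3^\varepsilon(q)$, where $3$ divides $q-\varepsilon$ exactly once;
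\item[\rm(iii)] $\PSp_4(q)$ with $3\nmid q$;
\item[\rm(iv)] $\PSL_4^\varepsilon(q)$ or $\PSL_5^\varepsilon(q)$ with
$3\mid q+\varepsilon$.
\end{enumerate}
In (i) and (ii) a Sylow $3$-subgroup has order $9$. In (iii) and (iv) it is a
direct product of two cyclic groups of order $(q^2-1)_3$. So
Proposition~\ref{prop:adm}(a) applies in every case.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
If $L$ is a component of $G/O_{p'}(G)$, then $L/Z(L)$ is a composition factor of
$G$. A group of order at most $p^2$ is abelian of rank at most two, so (i)
follows from Theorem~\ref{thm:main}. Parts (ii) and (iii) follow from
Theorem~\ref{thm:reduction} and Propositions~\ref{prop:two} and~\ref{prop:three}.
\end{proof}

\begin{rem}
The O'Nan group has an elementary abelian Sylow $3$-subgroup of order $81$. It
contains a subgroup of order $9$ with centraliser $C_3\times C_3\times\fA_6$,
which is not $3$-nilpotent. Corollary~\ref{cor:ranktwo} does not prevent the
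variety of a simple module from being carried by this subgroup, and we have not
decided whether $O'N$ is admissible.
\end{rem}

\end{document}
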